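\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ph}{\varphi}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\title{Global dynamics and late-time CMB spectra of Gauss-Bonnet-induced de Sitter fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gauss-Bonnet coupling can hold a scalar field at rest on a slope of its potential, and the resulting de Sitter saddle has been proposed as the origin of the cosmic microwave background (CMB) anisotropies.
We extend this local proposal to a complete inflationary history.
We first find an exact Lyapunov function for flat cosmologies with arbitrary coupling and arbitrary nonnegative potential.
It excludes cycles, decides nonlinear stability, and gives a criterion for graceful exit.
We then compute the spectra that remain after the passage near the saddle, in closed form and through first order in the distance from it.
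In the ultra-slow-roll regime, the scalar power exceeds its horizon-crossing value by a factor of more than 90, and the running falls approximately as $k^{-3}$.
Finally, for single-well potentials of any steepness, we construct smooth couplings that reproduce the measured amplitude and tilt and lead to the Minkowski vacuum without ghost or gradient instabilities.
\end{abstract}

\maketitle

\section{Introduction}

Potentials flat enough for slow-roll inflation are hard to obtain from fundamental theory, and it has been conjectured that quantum gravity forbids them \cite{Obied}.
Higher curvature terms offer another route, since they exert a force on the inflaton that can cancel a steep slope.
A simple example with second-order field equations, which also appears in the effective theory of inflation \cite{Weinberg}, is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big\{\frac R2-\frac12(\partial\ph)^2-V(\ph)-\frac{\xi(\ph)}{16}R_{\rm GB}^2\Big\}.
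\end{equation}
Here $R_{\rm GB}^2$ is the Gauss-Bonnet invariant, and the reduced Planck mass is set to one.

Kawai and Kim \cite{KK} classified the de Sitter fixed points of this theory for the quadratic potential by linearization.
They evaluated the spectra at horizon crossing near a saddle and found parameters compatible with the CMB, assuming that the later evolution justifies the comparison.
Linear stability is known for general $V$ and $\xi$ in terms of an effective potential \cite{PSTV,VP}.
Beyond linear order, there are global analyses of particular models \cite{MLP} and existence proofs for the quadratic coupling \cite{HLW}.
Whether inflation ends has been examined with slow-roll approximations and numerical integration \cite{BDL,PSkTV,MN}, and the standard approximation is known to predict an exit in some models that have none \cite{PSkTV}.
The enhancement of small-scale perturbations near the fixed point has been computed numerically in models of primordial black holes \cite{KK2,KT,CZLW,PV}, in which the CMB modes come from a separate slow-roll stage.

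In this paper, we obtain three results that do not depend on a choice of model.
The first is an exact monotonic function, which turns the effective potential of Ref.~\cite{PSTV} into a strict barrier for the full equations.
The second is a closed form for the late-time spectra generated near a saddle, which replaces the amplitude, running and tensor-to-scalar ratio of Ref.~\cite{KK}.
The third is a proof that the scenario can be completed by a stable exit that preserves these spectra.
We have not found these results in the literature.
The superhorizon growth behind the second one is familiar from hilltops in Einstein gravity \cite{Wands,Kinney,Karam}, and we use the Green's function method of Ref.~\cite{Stewart}.

Section~\ref{sec:dyn} treats the global dynamics, and Sec.~\ref{sec:saddle} the motion near a saddle.
The spectra are derived in Sec.~\ref{sec:pert}, and the exit is constructed in Sec.~\ref{sec:exit}.
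We compare with data in Sec.~\ref{sec:obs} and close in Sec.~\ref{sec:final}.
The longer calculations are in two appendixes.

\section{Dynamical system}\label{sec:dyn}

Let $V\ge0$ and $\xi$ be smooth, and let a prime denote $d/d\ph$.
For a spatially flat universe with Hubble rate $H$, we define
\begin{equation}
\psi=\dot\ph,\qquad \sigma=H\dot\xi,\qquad \kappa=H^2\xi',\qquad
g=1-\frac\sigma2,\qquad Z=1+\frac38\kappa^2,\qquad D=g+Z-1 .
\end{equation}
The field equations are \cite{KK}
\begin{gather}
3H^2g=\rho\equiv\tfrac12\psi^2+V,\label{Fr}\\
\dot\psi+3H\psi+V'+\tfrac32\kappa(\dot H+H^2)=0,\label{KG}\\
\dot h=-\tfrac12\psi^2-\tfrac14H^2\sigma,\qquad h\equiv H\Big(1-\frac\sigma4\Big).\label{Ray}
\end{gather}
The last one is the Raychaudhuri equation.
Equations \eqref{KG} and \eqref{Ray} preserve the constraint \eqref{Fr}.
They are linear in $(\dot\psi,\dot H)$, with determinant $D$.

We consider all solutions with $H>0$, on either positive branch of the cubic \eqref{Fr}.
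On them $\rho>0$, because $\rho=0$ would require both $g=0$ and $\psi=0$, whereas $\psi=0$ gives $g=1$.
Hence
\begin{equation}\label{pos}
g>0,\qquad D>0,\qquad h>H/2 .
\end{equation}
At $H=0$, the constraint gives $\psi=V=0$, and thus $V'=0$ and $D=1$.
This is a Minkowski fixed point, which cannot be reached in finite time.
The flow is therefore smooth on the whole constraint surface with $H\geq0$.
The other fixed points are de Sitter spaces with $3H^2=V$, located at the critical points of
\begin{equation}
U(\ph)=\frac\xi2-\frac3V .
\end{equation}
Up to normalization, this is the effective potential of Ref.~\cite{PSTV}.
We set $U=-\infty$ where $V=0$, and we assume that the zeros of $V$ and of $U'$ are isolated.

\subsection{An exact Lyapunov function}

Consider the function
\begin{equation}\label{E}
E=\frac\xi2-\frac1{h^2}.
\end{equation}
Since $(1-\sigma/4)^2=g+\sigma^2/16$ and $H\sigma=\kappa\psi$, the constraint can be written as
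\begin{equation}\label{h2}
3h^2=V+\tfrac12Z\psi^2 .
\end{equation}
It follows that
\begin{equation}\label{EU}
E=\frac\xi2-\frac{3}{V+Z\psi^2/2}\ \ge\ U(\ph),
\end{equation}
with equality only at $\psi=0$.
Next, Eq.~\eqref{Ray} gives
\begin{equation}
h^3\dot E=\frac{\sigma h^3}{2H}+2\dot h
=-\psi^2-\frac{H^2\sigma}{2}\Big[1-\Big(1-\frac\sigma4\Big)^3\Big].
\end{equation}
Expanding the cube, we find the identity
\begin{equation}\label{Edot}
\dot E=-\frac{\psi^2}{h^3}\Big[1+\frac38\kappa^2\Big(1-\frac\sigma4+\frac{\sigma^2}{48}\Big)\Big].
\end{equation}
The polynomial in $\sigma$ is at least $1/4$.
Thus $E$ decreases strictly along every expanding solution other than a fixed point, however large the coupling or the velocity.

At a de Sitter point, $-8\pi^2E$ equals the Wald entropy \cite{Wald} of the horizon.
Equation \eqref{Edot} may therefore be read as a second law for these cosmologies.

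\subsection{Global stability analysis}\label{sec:global}

We first show that nothing diverges while $\ph$ stays in a bounded interval.
By Eq.~\eqref{Ray}, $\dot h>0$ requires $-H^2\sigma>2\psi^2$.
Inserting this into Eq.~\eqref{Fr} gives
\begin{equation}
3H^2+\tfrac52\psi^2<V .
\end{equation}
So $h$ can increase only inside a bounded region of phase space, and it is therefore bounded.
Equations \eqref{pos} and \eqref{h2} then bound $H$ and $\psi$.
The orbit remains in a compact set on which the flow is smooth, and it exists for all future times.

Its limit follows from LaSalle's argument.
If $E\to-\infty$, then $h\to0$.
Hence $H$, $\psi$ and $V$ tend to zero, and the orbit converges to a Minkowski point.
Otherwise $E$ has a finite limit, and $h$ stays away from zero.
The limit set is then a connected invariant set on which $E$ is constant.
By Eq.~\eqref{Edot}, $\psi=0$ on this set, so it consists of de Sitter points.
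As these are isolated, it is a single point.

The phase portrait therefore has the following properties.
\begin{enumerate}
\item \emph{Barrier.}
After a time $t_0$, the field never enters the region $U>E(t_0)$.
This follows from Eqs.~\eqref{EU} and \eqref{Edot}.

\item \emph{Convergence.}
Every expanding solution with bounded $\ph$ exists for all future times and converges to a fixed point.
This applies whenever $U$ exceeds $E(t_0)$ somewhere on each side of $\ph(t_0)$.
It applies to all solutions if $U\to+\infty$ as $\ph\to\pm\infty$.

\item \emph{No cycles.}
There are no periodic or homoclinic orbits, and an orbit joining two fixed points runs from the higher value of $U$ to the lower.

\item \emph{Nonlinear stability.}
A de Sitter point $\ph_*$ is asymptotically stable if it is a local minimum of $U$, and unstable otherwise.
This includes the case $U''(\ph_*)=0$.
Indeed, at a minimum $E$ has a strict local minimum by Eq.~\eqref{EU}, and property 2 gives convergence.
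Otherwise, there are states of rest arbitrarily close to $\ph_*$ with $E<U(\ph_*)$.
They cannot converge to $\ph_*$, so by property 2 they leave any neighborhood whose closure contains no other fixed point.

\item \emph{Graceful exit.}
An unstable branch of a saddle $\ph_*$ has $E<U(\ph_*)$.
Suppose that $U$ returns to the value $U(\ph_*)$ at a point $\ph_1$ on the side of this branch.
Then the branch converges to a fixed point strictly between $\ph_*$ and $\ph_1$.
If $U$ has no critical point there, the limit is a Minkowski vacuum.
\end{enumerate}
If $V''>0$ at that vacuum, the motion near it is harmonic up to terms quadratic in the amplitude.
The field then crosses the minimum repeatedly, with $-\dot H/H^2\to3$ at the crossings, so the accelerated expansion does end.

\subsection{Quadratic potential}\label{sec:quad}

As an example, take $V=m^2\ph^2/2$ and the coupling of Ref.~\cite{KK} truncated at second order,
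\begin{equation}
m^2\xi'=-\frac{24}{\ph_*^3}+\bar\xi_2(\ph-\ph_*),\qquad \ph_*>0,\quad\bar\xi_2>0 .
\end{equation}
Then $U\to+\infty$ in both directions, and every expanding solution converges.
The function $2m^2U'=24/\ph^3+m^2\xi'$ is negative for $\ph<0$.
For $\ph>0$, it is strictly convex and diverges to $+\infty$ at both ends.
Unless $\bar\xi_2\ph_*^4=72$, there are thus exactly two de Sitter points: a saddle, and a sink at a larger field value.
The saddle and the sink of Ref.~\cite{KK} always occur together in this model, and the sign of $72-\bar\xi_2\ph_*^4$ only tells which of them is called $\ph_*$.
At $\bar\xi_2\ph_*^4=72$, they merge into a single unstable point.

By property 5, the descending branch of the saddle ends in the Minkowski vacuum, and the ascending branch ends in the sink.
For the benchmark $\{\ph_*,\bar\xi_2\}=\{4,0.26\}$ of Ref.~\cite{KK}, the sink lies at $\ph\simeq4.16$.

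\section{Passage near the saddle}\label{sec:saddle}

We now use $N=\ln a$ as time, with derivatives denoted by a subscript.
Let $v=\ph_N$, $\epsilon=-H_N/H$ and $\lambda=V'/V$.
Equations \eqref{KG} and \eqref{Ray} become
\begin{equation}\label{Neq}
v_N+(3-\epsilon)v+\lambda\Big(3g-\frac{v^2}2\Big)+\frac32(1-\epsilon)\kappa=0,\qquad
\epsilon=\frac{2v^2+\sigma-\sigma_N}{4-\sigma},
\end{equation}
with $\sigma=\kappa v$.
At a de Sitter point, marked by a star,
\begin{equation}
\kappa_*=-2\lambda_*,\qquad Z_*=1+\tfrac32\lambda_*^2 .
\end{equation}
For $x=\ph-\ph_*$, the linearized equation is (see Refs.~\cite{PSTV,VP} or Appendix~\ref{app:B})
\begin{equation}\label{mu}
x_{NN}+3x_N-\mu x=0,\qquad \mu=-\frac{V_*U''_*}{Z_*}\equiv\Delta(3+\Delta).
\end{equation}
A saddle has $\Delta>0$.
We take $\Delta<1/2$, which amply covers the CMB value $\Delta\simeq0.017$.
The solution is $x=x_++x_-$, where
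\begin{equation}\label{xpm}
x_+=\frac{(3+\Delta)x+v}{3+2\Delta}\propto a^{\Delta},\qquad
x_-=\frac{\Delta x-v}{3+2\Delta}\propto a^{-3-\Delta}.
\end{equation}
The sign of $x_+$ selects the branch along which the orbit leaves.

The ultra-slow-roll regime is defined in Ref.~\cite{KK} by $|\delta|<0.1$, where $\delta=1+\ddot\ph/(3H\dot\ph)$.
At linear order $\delta=\mu x/(3v)$, and Eq.~\eqref{xpm} gives
\begin{equation}\label{frac}
\frac{\Delta\,x_+}{v}=\frac{\Delta+3\delta}{3+2\Delta}.
\end{equation}
In this regime, most of the velocity belongs to the decaying component.

\section{Density fluctuation and gravitational waves at late times}\label{sec:pert}

The curvature perturbation $\zeta$ obeys $(z^2\zeta_\tau)_\tau+c_s^2k^2z^2\zeta=0$ in conformal time $\tau$.
The tensor modes obey the same equation with $z_t$ and $c_t$.
The coefficients are known \cite{KSS,HN,GS,KK}.
After $\sigma_N$ is eliminated with Eq.~\eqref{Neq}, they read
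\begin{align}
z&=av\,\frac{\sqrt{gD}}{1-3\sigma/4},&
c_s^2&=1-\frac{Z-1}{D}\Big(2\epsilon-\frac{v^2}{3g}\Big),\label{zs}\\
z_t&=a\sqrt g,&
c_t^2&=1+2\epsilon-\frac{v^2}{g}.\label{zt}
\end{align}
By Eq.~\eqref{pos}, there are no ghosts.

We consider orbits with $x_+\ne0$, and modes that are still deep inside the horizon, in the Bunch-Davies state, when the orbit enters the neighborhood of the saddle.
We expand in the distance $\varrho=|x|+|v|$ from the saddle.
No expansion in $\lambda_*$ or $\Delta$ is made.

\subsection{Density fluctuation}

We introduce the sound horizon $s\simeq1/(aH)$ by $ds=-c_s\,d\tau$, and set $\tilde z=\sqrt{c_s}\,z$ and $u=\tilde z\zeta$.
The mode equation becomes
\begin{equation}\label{MS}
u_{ss}+(k^2-\Omega)u=0,\qquad \Omega=\tilde z_{ss}/\tilde z .
\end{equation}
Although $\tilde z$ vanishes at $v=0$, Appendix~\ref{app:A} shows that $\Omega$ is smooth there.
Appendix~\ref{app:B} gives its expansion,
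\begin{gather}
s^2\Omega=\nu^2-\tfrac14+\omega x+\Ord(\varrho^2),\qquad \nu=\tfrac32+\Delta,\label{Om}\\
\omega=-\frac{V_*U'''_*}{Z_*}+\frac{3\lambda_*\mu}{4Z_*}\Big[2Z_*-6\lambda'_*-(Z_*+1)\mu\Big].\label{om}
\end{gather}
All terms linear in the velocity cancel.
From now on, $x_+\propto s^{-\Delta}$ and $x_-\propto s^{3+\Delta}$ denote the pure powers in the expansion of $x(s)$, which agree with Eq.~\eqref{xpm} up to $\Ord(\varrho^2)$.
Their values at $ks=1$ are written as
\begin{equation}
x_+(k)\propto k^{\Delta},\qquad x_-(k)\propto k^{-3-\Delta}.
\end{equation}

At zeroth order, the mode function is $u_0=\frac12\sqrt{\pi s}\,H^{(1)}_\nu(ks)$ up to a phase, and $\tilde z=\sqrt{Z_*}\,v/(H_*s)$.
For $ks\ll1$, therefore,
\begin{equation}\label{Pt}
\frac{k^3|\zeta|^2}{2\pi^2}=\frac{C_\nu H_*^2}{4\pi^2Z_*}\,\frac{(ks)^{-2\Delta}}{v(s)^2},\qquad
C_\nu=2^{2\nu-3}\frac{\Gamma(\nu)^2}{\Gamma(3/2)^2}.
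\end{equation}
Setting $ks=1$ gives the amplitude of Ref.~\cite{KK}.
However, $v=\Delta x_+-(3+\Delta)x_-$, so Eq.~\eqref{Pt} keeps changing outside the horizon until the second term has decayed.
It then becomes constant, with $v^2(ks)^{2\Delta}$ replaced by $\Delta^2x_+(k)^2$.
This is the Gauss-Bonnet counterpart of the mechanism described in Refs.~\cite{Wands,Karam}.

To find the first-order correction, let $q=ks$, and add a term $\beta q^n$ to $s^2\Omega$.
Variation of parameters gives
\begin{equation}\label{Green}
\frac{\delta u}{u_0}=\frac{i\pi\beta}{2}\int_q^\infty dy\,y^{n-1}
\Big[J_\nu(y)H^{(1)}_\nu(y)-\frac{J_\nu(q)}{H^{(1)}_\nu(q)}H^{(1)}_\nu(y)^2\Big].
\end{equation}
The Bunch-Davies condition defines the oscillating part of the integral by a rotation into the upper half plane.
The nonoscillating part affects only the phase of $u$.
As $q\to0$, the time-independent part of $\delta|u|^2/|u_0|^2$ is $\beta W_\nu(n)$, where
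\begin{equation}\label{W}
W_\nu(n)=-\pi\int_0^\infty dy\,y^{n-1}J_\nu Y_\nu
=\frac{\sqrt\pi}{2}\,\frac{\Gamma(\frac n2)\,\Gamma(\nu+\frac n2)}{\Gamma(\frac{1+n}2)\,\Gamma(1+\nu-\frac n2)} .
\end{equation}
This Mellin integral converges for $0<n<1$ and is continued analytically in $n$.

We need $n=3+\Delta$ and $n=-\Delta$.
In the first case, the time-dependent terms in Eq.~\eqref{Green} vanish as $q\to0$.
In the second, the lower limit leaves a $k$-independent term proportional to $x_+(s)$.
Since $\tilde z$ solves Eq.~\eqref{MS} with $k=0$, it acquires the same relative correction, and this term cancels in $\zeta=u/\tilde z$.
The late-time spectrum is thus
\begin{equation}\label{Pz}
\mathcal P_\zeta(k)=\frac{C_\nu H_*^2}{4\pi^2Z_*\Delta^2\,x_+(k)^2}
\Big[1+\omega W_\nu(-\Delta)\,x_+(k)+\omega W_\nu(3+\Delta)\,x_-(k)+\Ord(\varrho^2)\Big].
\end{equation}
It holds whether the mode crosses the horizon during ultra-slow roll, at a turning point of $\ph$, or during the departure.
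Calling the two corrections in the bracket $B_+$ and $B_-$, we obtain
\begin{equation}\label{ns}
n_s-1=-2\Delta+\Delta B_+-(3+\Delta)B_-,\qquad
\alpha_s=\Delta^2B_++(3+\Delta)^2B_- .
\end{equation}
For small $\Delta$, one has $B_+\simeq-2\omega x_+/(3\Delta)$ and $B_-\simeq\pi\omega x_-/2$.
The expansion requires $|B_\pm|\ll1$.

\subsection{Gravitational waves}

The same steps apply with $\tilde z_t=\sqrt{c_t}\,z_t$ and the tensor sound horizon.
By Appendix~\ref{app:B}, a component $x\propto a^p$, with $p=\Delta$ or $p=-3-\Delta$, gives
\begin{equation}\label{Omt}
s^2\Omega_t=2-\tfrac14\lambda_*\mu(1+p)(2-p)\,x .
\end{equation}
We multiply the last term by $W_{3/2}(-p)$ and use $\mu=p(p+3)$.
The result is\footnote{We use the standard normalization, $\mathcal P_T=2H^2/\pi^2$ in de Sitter space. The expression in Ref.~\cite{KK} is half of this.}
\begin{gather}
\mathcal P_T(k)=\frac{2H_*^2}{\pi^2}\Big[1+\lambda_*T(\Delta)\,x_+(k)+\lambda_*T(-3-\Delta)\,x_-(k)+\Ord(\varrho^2)\Big],\\
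T(p)=\sqrt\pi\,(1-p)\,\frac{\Gamma(2-\frac p2)}{\Gamma(\frac{1+p}2)} .
\end{gather}
At leading order, the tensor-to-scalar ratio is
\begin{equation}\label{r}
r=\frac{8Z_*\Delta^2}{C_\nu}\,x_+(k)^2 .
\end{equation}

Once $x_-$ is negligible, the tensor tilt is $n_t=\lambda_*\Delta\,T(\Delta)\,x_+(k)$.
For fixed $\lambda_*\neq0$, we can eliminate $x_+$ and obtain the leading-order consistency relation
\begin{equation}\label{cons}
r=\Big(12+\frac8{\lambda_*^2}\Big)\frac{n_t^2}{C_\nu T(\Delta)^2},\qquad
C_\nu T(\Delta)^2=1+\Delta+\Ord(\Delta^2).
\end{equation}
The term $8/\lambda_*^2$ also follows from the first-order slow-roll formulas \cite{GS,MN}.
Those formulas miss the term $12$, which dominates for steep potentials.

\section{From the fixed point to the vacuum}\label{sec:exit}

Equation \eqref{Pz} describes the CMB only if inflation ends soon enough and $\zeta$ is conserved in the meantime.
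This is a real restriction.
For $\Delta\simeq0.017$, $x_+$ grows by less than a factor of three in sixty $e$-folds, so the balance of forces must be lifted close to $\ph_*$.
We now show that this can be done without instabilities.

Let $V(0)=0$, $V''(0)>0$, and $\ph V'>0$ for $\ph\ne0$.
Choose any $\ph_*>0$ with $V(\ph_*)<\sup_{\ph<0}V$, and any $\Delta\in(0,1/2)$.
Start from any smooth coupling with
\begin{equation}\label{xi12}
V_*\xi'_*=-6\lambda_*,\qquad V_*\xi''_*=6(\lambda_*^2-\lambda_*')-2Z_*\Delta(3+\Delta).
\end{equation}
By Eq.~\eqref{mu}, it has a saddle at $\ph_*$ with exponent $\Delta$.
We shall modify it only for $\ph<\ph_*-\eta$, where $\eta>0$ is small.
In the spirit of the reconstruction method \cite{Cognola}, we prescribe $\sigma(N)$ and recover $\xi$ afterwards.

\subsection{Background}

Let $w=-v$.
We label the descending branch of the saddle by a subscript $0$, and put $N=0$ where $\ph_0=\ph_*-\eta$.
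For $0\le N\le1$,
\begin{equation}
w_0=\Delta\eta\,e^{\Delta N}+\Ord(\eta^2),\qquad \sigma_0=2\lambda_*w_0+\Ord(\eta^2),\qquad \sigma_{0,N}>0 .
\end{equation}
Fix a small $L<\min(1,\ph_*/5)$, and a smooth nonincreasing function $\chi(N)$ equal to $1$ for $N\le0$ and to $0$ for $N\ge L$.
Both are independent of $\eta$, which is taken small afterwards.
We set $\sigma=\chi\sigma_0$ and solve Eq.~\eqref{Neq} in the form
\begin{equation}\label{f}
\ph_N=-w,\qquad
w_N=f(\ph,w,\sigma,\sigma_N)\equiv-(3-\epsilon)w+\lambda(\ph)\,M-\frac32(1-\epsilon)\frac\sigma w,
\end{equation}
where $M=3g-w^2/2$, starting from the data of the branch at $N=0$.
These equations imply $M_N=(2\epsilon-\lambda w)M$.
Hence $M>0$ and $w<\sqrt6$, and so $\ph>\ph_*/2$ for $N\leq L$.
Moreover, $H^2=V/M$ satisfies $H_N=-\epsilon H$.

We must show that $w$ stays positive.
The differences $e=\ph_0-\ph$ and $d=w-w_0$ vanish at $N=0$.
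By the mean value theorem, they satisfy
\begin{equation}\label{diff}
e_N=d,\qquad d_N=A_1d+A_2e+\Sigma,\qquad
\Sigma=f(\ph_0,w_0,\sigma,\sigma_N)-f(\ph_0,w_0,\sigma_0,\sigma_{0,N}).
\end{equation}
The function $f$ is a polynomial in $w$ with bounded coefficients, plus a nonpositive multiple of $1/w$.
Thus $A_1\ge-K$ and $|A_2|\le K$, with $K$ independent of $L$ and $\eta$ once $\eta$ is small enough.
At $w=w_0$, we have $\partial f/\partial\sigma_N<0$ and $\partial f/\partial\sigma=-3/(2w_0)+\Ord(1)$.
Since $\sigma_N\le\sigma_{0,N}$, it follows that $\Sigma\ge2\lambda_*(1-\chi)\ge0$.

Consider a solution of the homogeneous part of Eq.~\eqref{diff} that starts from $(e,d)=(0,1)$ at some time in $[0,L]$.
The ratio $\mathcal R=e/d$ obeys
\begin{equation}
\mathcal R_N=1-A_1\mathcal R-A_2\mathcal R^2\le1+K(\mathcal R+\mathcal R^2).
\end{equation}
If $L\le1/(1+2K)$, then $0\le\mathcal R\le1$ and $(\ln d)_N\ge-2K$ throughout.
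The actual solution is a superposition of such solutions with the nonnegative weight $\Sigma$.
Therefore
\begin{equation}\label{dbound}
d\ge0,\qquad d_N\ge-2Kd,\qquad d(L)\ge2\lambda_*e^{-2KL}\int_0^L(1-\chi)\,dN .
\end{equation}
In particular $w\ge w_0>0$, so $\ph$ is monotonic, and
\begin{equation}
\xi'(\ph)=-\frac{\sigma}{H^2w}
\end{equation}
defines a smooth coupling for which all the field equations hold.
It joins the original coupling smoothly at $\ph_*-\eta$, and we continue it as a constant below $\ph_L\equiv\ph(L)$.

For $N\ge L$, the theory is Einstein gravity, and $w_N=(3-w^2/2)(\lambda-w)$.
Let $\lambda_m>0$ be the minimum of $\lambda$ on $(0,\ph_*]$.
The speed $w$ can decrease only when it exceeds $\lambda_m$, so the field reaches $\ph=0$, where $\epsilon=3$.
While $\epsilon=w^2/2<1$, comparison with $w_N=2(\lambda_m-w)$ gives $w\ge\lambda_m(1-e^{-2(N-L)})$.
The available distance is less than $\ph_*$, so inflation has ended by
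\begin{equation}\label{Nend}
N_{\rm end}\le\frac32+\frac{\ph_*}{\lambda_m}.
\end{equation}

It remains to check that the field does not swing back into the region $\ph>\ph_L$.
Because $\sigma\ge0$, Eqs.~\eqref{Ray} and \eqref{h2} give $\rho\le V_*$.
During the descent in Einstein gravity, $d\rho/d\ph=\sqrt{6\rho(\rho-V)}$.
If $\rho$ were at least $V(\ph_L)$ at $\ph=0$, the energy density lost would be at least
\begin{equation}
\ell=\int_0^{\ph_*/2}d\ph\,\sqrt{6V(\ph_*/2)\,[V(\ph_*/2)-V(\ph)]}\,.
\end{equation}
This is impossible once $L$ and $\eta$ are small enough that $V_*-V(\ph_L)<\ell$.
The field therefore stays where $\xi$ is constant, and by Sec.~\ref{sec:global} it settles in the Minkowski vacuum.

\subsection{Perturbations}

For $N\le L$, both $\sigma$ and $\sigma_N$ are $\Ord(\eta)$, so that $2\epsilon=w^2+\Ord(\eta)$.
We also have $0\le(Z-1)/D\le1$ and $(Z-1)w^2=3\sigma^2/8$.
Equations \eqref{zs} and \eqref{zt} then give
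\begin{equation}\label{speeds}
c_s^2=1+\Ord(\eta),\qquad c_t^2=1+\Ord(\eta).
\end{equation}
For $N\geq L$, both speeds equal one.

For $N\le0$, the deviation of $s^2\Omega$ from $\nu^2-1/4$ is $\Ord(\eta e^{\Delta N})$, and its integral over $\ln s$ is $\Ord(\eta)$.
The bracket in Eq.~\eqref{Green} is uniformly bounded, because $J_\nu H^{(1)}_\nu$ is bounded and $|H^{(1)}_\nu|$ decreases.
Iteration of that equation thus converges, and $u=u_0[1+\Ord(\eta)]$.

For $0\le N\le N_{\rm end}$, we write the mode equation as
\begin{equation}
(aHz^2\zeta_N)_N=-\frac{c_s^2k^2}{aH}z^2\zeta .
\end{equation}
By Eq.~\eqref{Nend}, $a$ and $H$ change by bounded factors.
Since $\sigma/w\le\sigma_0/w_0$ is bounded, $z^2/(aw)^2$ lies between two positive constants.
By Eq.~\eqref{dbound} and the behavior of $w$ for $N\geq L$, the speed never falls by more than a bounded factor.
All these bounds are uniform in $\eta$.
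Let $k_e=aH$ at $N=0$.
For $k\ll k_e$, the initial value of $\zeta_N/\zeta$ is $\Ord(k^2/k_e^2)$, and two integrations show that the relative change of $\zeta$ is of the same order.
The tensor modes are treated in the same way.

At the end of inflation, we thus have
\begin{align}
\mathcal P_\zeta(k)&=\frac{C_\nu H_*^2}{4\pi^2Z_*\Delta^2\eta^2}\Big(\frac k{k_e}\Big)^{-2\Delta}
\Big[1+\Ord(\eta)+\Ord\Big(\frac{k^2}{k_e^2}\Big)\Big],\label{Pfinal}\\
\mathcal P_T(k)&=\frac{2H_*^2}{\pi^2}\Big[1+\Ord(\eta)+\Ord\Big(\frac{k^2}{k_e^2}\Big)\Big].
\end{align}
To summarize, for every $V$, $\ph_*$ and $\Delta$ as above and every sufficiently small $\eta$, there is a smooth coupling with a solution that runs from the de Sitter saddle to the Minkowski vacuum.
This solution is free of ghost and gradient instabilities, and it obeys Eqs.~\eqref{Nend} and \eqref{Pfinal}.
By continuity, all orbits that pass close enough to the saddle with $x_+<0$ also make a stable exit.

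\section{Observational constraints}\label{sec:obs}

When $B_\pm$ are negligible, the tilt fixes $\Delta=(1-n_s)/2$, and Eq.~\eqref{xi12} then fixes $\xi''_*$.
The Planck value $n_s=0.9658\pm0.0040$ \cite{Planck} used in Ref.~\cite{KK} gives $\Delta=0.0171\pm0.0020$.
The value $n_s=0.974\pm0.003$ obtained with ACT data \cite{ACT} gives $\Delta=0.0130\pm0.0015$.
The rescaling $(V,\xi)\to(cV,\xi/c)$ leaves Eq.~\eqref{Neq} unchanged and multiplies both spectra by $c$, so it can be used to set $A_s=2.1\times10^{-9}$.
In the models of Sec.~\ref{sec:exit}, $r=\Ord(\eta^2)$, and the bound $r<0.036$ \cite{BK} holds for small $\eta$.

The CMB modes must also satisfy $k\ll k_e$.
For the quadratic potential, Eq.~\eqref{Nend} reads $N_{\rm end}\le(3+\ph_*^2)/2$.
This is at most $9.5$ for $\ph_*\le4$, far below the roughly fifty $e$-folds between horizon exit and the end of inflation.
For $\ph_*=4$ and $\Delta=0.0171$, Eqs.~\eqref{Pz} and \eqref{r} give
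\begin{equation}
r\simeq3.1\times10^{-3}\,x_+^2,\qquad m\simeq3.5\times10^{-6}\,|x_+|,
\end{equation}
with $x_+$ evaluated at the pivot scale.

If the pivot mode crosses the horizon during ultra-slow roll, as in Ref.~\cite{KK}, three conclusions of that analysis change.
\begin{enumerate}
\item \emph{Amplitude.}
By Eqs.~\eqref{frac}, \eqref{Pt} and \eqref{Pz}, the ratio of the late-time power to the horizon-crossing value is, at leading order,
\begin{equation}
\frac{\mathcal P_\zeta}{\mathcal P_\zeta^{\rm hc}}=\Big(\frac{3+2\Delta}{\Delta+3\delta}\Big)^2 .
\end{equation}
For $\Delta=0.0171$, it exceeds $90$ throughout $|\delta|<0.1$, and it is about $3\times10^4$ at $\delta=0$.
Both $r$ and the inferred $m^2$ are lowered by this factor.

\item \emph{Running.}
For $|\delta|<0.1$, the term $B_+$ supplies less than $2\%$ of $\alpha_s$ in Eq.~\eqref{ns}.
Hence, for $\omega\neq0$,
\begin{equation}
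\frac{d\alpha_s}{d\ln k}\simeq-(3+\Delta)\,\alpha_s ,
\end{equation}
and limits derived for constant running do not apply.
For instance, a deviation from a power law of less than $10\%$ at $k=0.005\,{\rm Mpc}^{-1}$ requires $|\alpha_s|\lesssim10^{-3}$ at $k=0.05\,{\rm Mpc}^{-1}$.

\item \emph{Initial conditions.}
Descent toward the vacuum requires $x_+<0$.
The reference data of Ref.~\cite{KK} have $\dot\ph/m=-x<0$, that is, $v=-\sqrt6\,x/\ph_*$.
At linear order, they give $x_+>0$ whenever $\ph_*>\sqrt6/(3+\Delta)\simeq0.81$.
Such orbits turn around and follow the ascending branch, which in the model of Sec.~\ref{sec:quad} inflates forever.
\end{enumerate}

\section{Final remarks}\label{sec:final}

We have shown that flat cosmologies of the theory \eqref{action} with $V\ge0$ possess an exact Lyapunov function, so that barriers and possible end states can be read from the graph of $U$.
We have derived the late-time spectra generated near a de Sitter saddle.
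We have also constructed complete, stable histories in which these spectra have the observed amplitude and tilt.

The background results involve no approximation.
The spectra rely on linear perturbation theory in the Bunch-Davies state.
The coupling of Sec.~\ref{sec:exit} is designed for its purpose and varies rapidly near $\ph_*$.
We have not determined the largest admissible $\eta$, nor studied radiative stability, non-Gaussianity or reheating.

The same models bear on the de Sitter conjecture \cite{Obied}.
For the quadratic potential with $\ph_*\le1$, the inequality $|V'|/V\ge2$ holds throughout inflation, and the field moves by less than one Planck unit.
This extends the local observation of Ref.~\cite{KK} to the whole history.
However, $H_*^2\xi'_*=-2\lambda_*$, so a steep slope brings the scale of the Gauss-Bonnet term close to $H_*$.
Causality arguments suggest that new states appear at that scale \cite{Serra}, and whether such couplings have an ultraviolet completion remains open.

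\appendix

\section{Regularity of the mode equation}\label{app:A}

Near a de Sitter point, $H$ and $c_s$ are smooth positive functions of $(\ph,\psi)$.
Write $z=aQ$, with $Q=\Lambda\psi$ and $\Lambda=\sqrt{gD}/[H(1-3\sigma/4)]$.
The only possibly singular term in $\Omega/a^2$ is $(\ddot Q+3H\dot Q)/(c_s^2Q)$.
It is smooth if its numerator vanishes on the line $\psi=0$.

Solving Eqs.~\eqref{KG} and \eqref{Ray} for $G(\ph,\psi)\equiv\dot\psi$ gives
\begin{equation}
DG=-g\Big(3H\psi+V'+\frac32H^2\kappa\Big)+\frac38H\kappa^2\psi+\Ord(\psi^2).
\end{equation}
At $\psi=0$, the constraint gives $\partial_\psi H=\kappa/4$, and we have $\partial_\psi\sigma=\kappa/H$ and $\partial_\psi Z=(Z-1)\kappa/H$.
It follows that, on this line,
\begin{equation}
\partial_\psi G+3H=-\frac{3\kappa(Z-1)}{2HZ}\,G,\qquad
2\,\partial_\psi\ln\Lambda=\frac{3\kappa(Z-1)}{2HZ}.
\end{equation}
Therefore $\ddot Q+3H\dot Q=\Lambda G\,(\partial_\psi G+3H+2G\,\partial_\psi\ln\Lambda)=0$ at $\psi=0$, as required.

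\section{Expansion about the fixed point}\label{app:B}

By Appendix~\ref{app:A}, $\Omega/a^2$ has a Taylor expansion in $(x,v)$.
Its linear part is fixed by its values on the unstable and stable manifolds.
We treat both at once, with $p=\Delta$ or $p=-3-\Delta$, so that $p(p+3)=\mu$.

Define the following functions of $\ph$:
\begin{equation}
\hat\kappa=\tfrac13V\xi',\qquad \hat Z=1+\tfrac38\hat\kappa^2,\qquad F=VU'=3\lambda+\tfrac32\hat\kappa .
\end{equation}
The constraint reads $\kappa=\hat\kappa/(1-\sigma/2-v^2/6)$.
Through second order in $\varrho$, we then have
\begin{align}
\kappa&=\hat\kappa\Big[1+\frac{\hat\kappa v}2+\Big(\frac{\hat\kappa^2}2+\frac16\Big)v^2\Big],\\
\epsilon&=\frac{\hat\kappa}4(v-v_N)+\Big(\frac12+\frac{3\hat\kappa^2}{16}-\frac{\hat\kappa'}4\Big)v^2-\frac{5\hat\kappa^2}{16}vv_N ,
\end{align}
and Eq.~\eqref{Neq} becomes
\begin{equation}\label{second}
\hat Z(v_N+3v)+F\Big(1-\frac{\hat\kappa v}2\Big)
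+\Big[\frac{\hat Z'}2+\frac{\hat\kappa}4(7\hat Z-9)\Big]v^2+\frac{\hat\kappa}4(7\hat Z-6)\,vv_N=0 .
\end{equation}
Its linear part is Eq.~\eqref{mu}.
In the rest of this appendix, $\kappa$, $Z$, $\lambda$ and all derivatives with respect to $\ph$ are evaluated at the fixed point.

On an invariant manifold, $v=px+\gamma x^2+\cdots$.
Using $F'=-Z\mu$, the terms of order $x^2$ in Eq.~\eqref{second} give
\begin{equation}\label{gamma}
6Z(1+p)\gamma=-F''-3\hat Z'p(p+2)-\frac{\kappa p^2}2\big[13Z-9+(9Z-6)p\big].
\end{equation}
In terms of $X\propto a^p$, the solution is $x=X+\gamma X^2/p$ and $v=pX(1+2\gamma X/p)$.
To first order in $X$,
\begin{gather}
\sigma=\kappa pX,\qquad \epsilon=\frac{1-p}4\,\sigma,\qquad \frac H{H_*}=1-\frac\epsilon p,\qquad
c_s=1-\frac{Z-1}Z\,\epsilon,\qquad c_t=1+\epsilon,\\
\frac{\sqrt{gD}}{1-3\sigma/4}=\sqrt Z\Big[1+\frac{\hat Z'}{2Z}X+\Big(1-\frac3{4Z}\Big)\sigma\Big].
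\end{gather}

\subsection{Scalar mode}

Integrating $s_N=-c_s/(aH)$, we find
\begin{equation}
aH_*s=1+\frac\kappa4\Big(1-\frac{Z-1}Zp\Big)X .
\end{equation}
For a general orbit, the two components add, and this fixes the integration constant in $s$.
We eliminate $a$ in favor of $s$, and let $\bar X=X(aH_*s)^{-p}\propto s^{-p}$.
Then
\begin{gather}
\tilde z=\frac{\sqrt Z\,p\bar X}{H_*s}\,(1+b\bar X),\\
b=\frac{2\gamma}p+\frac{\hat Z'}{2Z}+\frac\kappa{8Z}\big[2Z+(7Z-3)p-(Z-1)p^2\big].
\end{gather}
Differentiating twice gives $s^2\Omega=\mu+2+\omega\bar X$, with $\omega=3p(1+p)b$ and $\mu+2=\nu^2-1/4$.
Inserting Eq.~\eqref{gamma}, we obtain
\begin{align}
Z\omega&=-F''-\frac32\hat Z'\mu+\frac{\kappa p}8\big[6Z+(27-25Z)p-18(Z-1)p^2-3(Z-1)p^3\big]\nonumber\\
&=-F''-\frac32\hat Z'\mu+\frac{\kappa\mu}8\big[2Z-3(Z-1)\mu\big].
\end{align}
This depends on $p$ only through $\mu$.
It is therefore the same on both manifolds, which proves Eq.~\eqref{Om}.
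Equation \eqref{om} follows from
\begin{equation}
\kappa=-2\lambda,\qquad \hat Z'=3\lambda\lambda'+\lambda Z\mu,\qquad F''=VU'''-2\lambda Z\mu .
\end{equation}

\subsection{Tensor mode}

Integrating $s_N=-c_t/(aH)$ gives $aH_*s=1+\kappa(1+p)X/4$.
Hence
\begin{equation}
\tilde z_t=a\Big(1+\frac\epsilon2-\frac\sigma4\Big)=\frac1{H_*s}\Big[1+\frac\kappa8(1+p)(2-p)X\Big].
\end{equation}
Differentiating twice, with $(1+p)(2+p)-2=\mu$, yields Eq.~\eqref{Omt}.

\end{document}
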